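# A short proof of symmetry and spectral invariance for topologically graded C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jauré and Măntoiu proved that the ℓ¹-algebra of a C\*-algebra topologically graded over a rigidly symmetric discrete group is symmetric and inverse closed. Their proof of inverse closedness rests on the Samei–Wiersma theorem, the amenability theory of Fell bundles, and the representation theory of symmetric Banach \*-algebras. We prove the full theorem in about a page without any of these. The main new ingredient is an explicit unitary whose $n$-th power has ℓ¹-norm $|S^n|$, where $S$ is a given finite subset of the group.

## 1. The theorem

Let $G$ be a discrete group with unit $e$. It need not be countable. For a C\*-algebra $A$, the Banach \*-algebra $\ell^1(G;A)=\ell^1(G)\widehat\otimes A$ consists of the formal sums $f=\sum_g f_g\delta_g$ with $f_g\in A$ and $\|f\|_1=\sum_g\|f_g\|<\infty$. Its operations are
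$$(c\,\delta_g)(d\,\delta_h)=cd\,\delta_{gh},\qquad (c\,\delta_g)^*=c^*\delta_{g^{-1}}.$$
A Banach \*-algebra is *symmetric* if the spectrum $\sigma(b^*b)$ lies in $[0,\infty)$ for every element $b$. The group $G$ is *rigidly symmetric* if $\ell^1(G;A)$ is symmetric for every C\*-algebra $A$.

A unital C\*-algebra $C$ is *topologically graded* over $G$ if it has linearly independent closed subspaces $C_g$, $g\in G$, such that:

- $C_gC_h\subset C_{gh}$ and $C_g^*\subset C_{g^{-1}}$;
- the algebraic direct sum $C_{\rm fin}=\bigoplus_g C_g$ is dense in $C$;
- among the coordinate projections $P_g:C_{\rm fin}\to C_g$, the projection $P_e$ is bounded.

The Banach \*-algebra $L=\ell^1(C)$ is the completion of $C_{\rm fin}$ in the norm $\|x\|_1=\sum_g\|P_g(x)\|$. It is a subalgebra of $C$, as recalled in Section 3.

**Theorem** (Jauré–Măntoiu [JM, Theorems 1.3 and 2.4]). *Let $C$ be topologically graded over a rigidly symmetric discrete group. Then:*

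*(i) $L$ is symmetric.*

*(ii) $L$ is inverse closed in $C$: if $a\in L$ is invertible in $C$, then $a^{-1}\in L$.*

*(iii) For every faithful representation $\Pi:C\to B(H)$, the algebra $\Pi(L)$ is inverse closed in $B(H)$.*

In the terminology of [JM], part (i) says that rigidly symmetric groups are hypersymmetric.

## 2. Known proofs and what is new

**The original proof.** In [JM], part (i) is proved by embedding $L$ in $\ell^1(G;B(H))$ and quoting that closed \*-subalgebras inherit symmetry [Pa, 11.4.2]. The embedding idea comes from Fendler, Gröchenig and Leinert [FGL]. The later paper [FJM] uses the same argument.

The difficulty lies in (ii), which [JM] deduces from four results:

1. Symmetric groups are amenable. This is the theorem of Samei and Wiersma [SW], proved by spectral interpolation.
2. Over an amenable group, a topologically graded C\*-algebra coincides with the full and the reduced C\*-algebra of its Fell bundle (Exel [E]).
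3. The full algebra is the enveloping C\*-algebra of $L$ [FD, VIII.17].
4. A reduced symmetric Banach \*-algebra is inverse closed in its enveloping C\*-algebra [Pa, 11.4].

Some substitute for item 1 is unavoidable, because (ii) for $C=C_r^*(G)$ implies that $G$ is amenable, by Kesten's criterion.

**A route through later work.** Omland [O] recently gave an elementary proof that symmetric discrete groups are FC-hypercentral. It uses Neumann's lemma on coset covers, a separation estimate, an infinite sequence of perturbations, and passage to an ICC quotient. The structure theory of FC-hypercentral groups then gives polynomial growth of all finitely generated subgroups, and this can replace item 1. Flores proved that, under subexponential growth, finitely supported sections have the same spectrum in $L$ as in its enveloping C\*-algebra ([F1]; see also [F2, Section 2]). On this route one must still pass to infinite supports and identify the enveloping algebra with $C$.

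**What is new.** The proof below uses none of these results. It has three steps.

- **Step 1** proves (i). It keeps the embedding idea of [FGL, JM], but a formula for the inverse replaces the representation and the permanence theorem. This is a small simplification.
- **Step 2** obtains subexponential growth from the spectral radius of one explicit unitary. This is the main simplification. The growth statement also follows from Omland's stronger theorem, but to my knowledge this direct argument is new.
- **Step 3** proves (ii) by writing $a^*a$ as a sum of two squares in $L$. Amenability, Fell bundles and enveloping algebras do not appear.

The only outside facts used are the spectral radius formula, the spectral mapping theorem, the binomial series, and first properties of C\*-algebras.

Several small devices are classical, and are proved where they are used. The bound (1) is standard; see [E]. The passage from growth to the estimate (4) goes back to Hulanicki [H]; see [F1] for Fell bundles. The manipulation of square roots in Step 3 is familiar from the theory of positive elements in symmetric algebras [Pt, Pa].

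## 3. The proof

### Notation

Put $M=\|P_e\|$. For $x=\sum_g x_g\in C_{\rm fin}$ we have $x_g^*x_g=P_e(x_g^*x)$, so $\|x_g\|^2\le M\|x_g\|\,\|x\|$. Hence each $P_g$ extends to a linear map $C\to C_g$ with
$$\|P_g(c)\|\le M\|c\|. \tag{1}$$
The identities
$$P_{hg}(bc)=b\,P_g(c),\qquad P_{gh}(cb)=P_g(c)\,b\qquad(b\in C_h) \tag{2}$$
hold for $c\in C_{\rm fin}$, and so for all $c\in C$. Taking $c=1$ and $g=e$ gives $b=bP_e(1)$ for all $b\in C_h$, hence for all $b\in C$. Thus $1=P_e(1)\in C_e$.

An element of $L$ is a series $a=\sum_g a_g$ with $a_g\in C_g$ and $\|a\|_1=\sum_g\|a_g\|<\infty$. Its sum in $C$ determines its terms, since $a_g=P_g(a)$. So $L$ is a unital \*-subalgebra of $C$, and $\|a\|\le\|a\|_1=\|a^*\|_1$.

We write $r(a)=\lim_n\|a^n\|_1^{1/n}$ for the spectral radius in $L$ or in $\ell^1(G;A)$.

### Step 1. Symmetry

By the grading rules, $a\mapsto\hat a=\sum_g a_g\delta_g$ is a unital \*-homomorphism $L\to\ell^1(G;C)$. In the other direction, (1) allows us to define
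$$E:\ell^1(G;C)\to L,\qquad E(f)=\sum_g P_g(f_g).$$
Then $E(1)=1$, and (2) gives
$$E(\hat af)=\sum_{h,g}P_{hg}(a_hf_g)=aE(f).$$
Likewise $E(f\hat a)=E(f)a$. So if $\hat a$ has an inverse $f$, then $a$ has the inverse $E(f)$ in $L$. Therefore, for every $b\in L$,
$$\sigma_L(b^*b)\subset\sigma_{\ell^1(G;C)}(\hat b^*\hat b)\subset[0,\infty).$$
This proves (i).

### Step 2. A unitary that counts group elements

Let $S\subset G$ be finite and nonempty, and let $S^n$ be the set of products of $n$ elements of $S$. We claim that
$$\lim_{n\to\infty}|S^n|^{1/n}=1. \tag{3}$$

Let $\Omega$ be the set of all sequences $\omega=(\omega_k)_{k\in\mathbb Z}$ with entries in $S$, and let $(\xi_\omega)$ be the standard orthonormal basis of $\ell^2(\Omega)$. The shift $(\tau\omega)_k=\omega_{k+1}$ defines a unitary operator $V\xi_\omega=\xi_{\tau\omega}$. For $s\in S$, let $Q_s$ be the projection onto the closed span of the $\xi_\omega$ with $\omega_1=s$. Put
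$$u=\sum_{s\in S}VQ_s\,\delta_s\ \in\ \ell^1\big(G;B(\ell^2(\Omega))\big).$$
The $Q_s$ are mutually orthogonal and sum to the identity, so $u^*u=uu^*=1$.

The operator $VQ_{s_n}\cdots VQ_{s_1}$ sends $\xi_\omega$ to $V^n\xi_\omega$ if $\omega_1=s_1,\dots,\omega_n=s_n$, and to $0$ otherwise. So the coefficient of $\delta_g$ in $u^n$ is $V^n$ times the projection onto the closed span of the $\xi_\omega$ with $\omega_n\cdots\omega_1=g$. This coefficient has norm $1$ if $g\in S^n$ and vanishes otherwise. Hence
$$\|u^n\|_1=|S^n|.$$

It remains to see that $r(u)=1$. Choose a scalar multiple $v=\zeta u$, with $|\zeta|=1$, whose spectrum contains $\rho=r(u)>0$. By spectral mapping, the spectrum of
$$(1-v)^*(1-v)=2-v-v^{-1}$$
contains $2-\rho-\rho^{-1}=-(\rho-1)^2/\rho$. Rigid symmetry forces $\rho=1$. This proves (3).

Now let $x\in C_{\rm fin}$ be supported in $S$. Then $x^n$ is supported in $S^n$, so (1) gives $\|x^n\|_1\le M|S^n|\,\|x\|^n$. By (3),
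$$r(x)\le\|x\|\qquad(x\in C_{\rm fin}). \tag{4}$$

### Step 3. Two squares

If $w=w^*\in L$ and $r(w)<t$, then the binomial series
$$\sqrt t\,\sum_{n\ge0}\binom{1/2}{n}(-w/t)^n$$
converges absolutely in $L$ to a self-adjoint square root of $t-w$. This root is invertible in $L$ because $t-w$ is.

Let $a\in L$ be invertible in $C$, scaled so that $\|a\|\le1$. Then $z=1-a^*a$ satisfies $\|z\|<1-2\varepsilon$ for some $\varepsilon>0$. Truncating $z=\sum_g z_g$ to a large finite set $F=F^{-1}$ gives
$$z=x+y,\qquad x=x^*\in C_{\rm fin},\qquad y=y^*\in L,\qquad\|y\|_1<\varepsilon.$$
Then $r(y)<\varepsilon$, and (4) gives $r(x)\le\|x\|<1-\varepsilon$. So there are self-adjoint elements $p,q$, invertible in $L$, with $p^2=1-\varepsilon-x$ and $q^2=\varepsilon-y$. With $b=pq^{-1}\in L$ we get
$$a^*a=p^2+q^2=q\,(1+b^*b)\,q.$$
By (i), the right-hand side is invertible in $L$. Hence $a^{-1}=(a^*a)^{-1}a^*\in L$. This proves (ii).

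Finally, suppose that $a\in L$ and that $\Pi(a)$ is invertible in $B(H)$. Then $\Pi(1)=I$, because $\Pi(1)\Pi(a)=\Pi(a)$. Unital C\*-subalgebras are inverse closed and $\Pi$ is faithful, so $a$ is invertible in $C$. By (ii), $\Pi(a)^{-1}=\Pi(a^{-1})\in\Pi(L)$. This proves (iii) and completes the proof of the theorem. ∎

## 4. Two by-products

The paper [JM] also uses two identifications involving $L$. The proof above needs neither, and both follow quickly from it. In particular, the theorem holds for both descriptions of $\ell^1(C)$ given in [JM].

**Corollary.** *Under the hypotheses of the theorem:*

*(a) $C$ is the enveloping C\*-algebra of $L$.*

*(b) $L=\{c\in C:\sum_g\|P_g(c)\|<\infty\}$.*

*Proof.* (a) By (ii), $r(a^*a)=\|a\|^2$ for $a\in L$. So every \*-representation $\pi$ of $L$ satisfies $\|\pi(a)\|^2\le r(a^*a)=\|a\|^2$. Since $L$ is dense in $C$, the claim follows.

(b) Let $J=\bigcap_g\ker P_g$. If $\sum_g\|P_g(c)\|<\infty$, then $c-\sum_gP_g(c)\in J$. So it suffices to show that $J=0$.

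By (2) and continuity, $J$ is a two-sided ideal of $C$. It is self-adjoint because $P_g(c^*)=P_{g^{-1}}(c)^*$. Let $d=d^*\in J$, and let $x=x^*\in C_{\rm fin}$ be supported in a nonempty finite set $S$. Since $x^n-(x-d)^n\in J$,
$$\|x\|^n=\|x^n\|\le\sum_{g\in S^n}\big\|P_g\big((x-d)^n\big)\big\|\le M|S^n|\,\|x-d\|^n.$$
By (3), $\|x\|\le\|x-d\|$. Letting $x\to d$ in $C$ gives $d=0$. ∎
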